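# A short proof of regularity in codimension one for varieties of periodic modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobiński and Zwara proved that the closure of the set of τ-periodic modules of a given dimension vector over a concealed canonical algebra is regular in codimension one. We give a short proof, based on the fact that the solutions of a family of linear systems form a vector bundle over a dense open part of the base. The proof shows more: every irreducible component of every module variety over a concealed canonical or tilted algebra is regular in codimension one.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Algebras are basic and finite dimensional, and modules are finite dimensional. Write $\operatorname{mod}_A(d)$ for the scheme of $A$-modules of dimension vector $d$, and $\mathcal O_M$ for the orbit of $M$. Closures and irreducible components carry the reduced structure. An irreducible variety is *regular in codimension one* if its singular locus has codimension at least two.

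An algebra $\Lambda$ is *concealed canonical* if $\Lambda=\operatorname{End}(T)^{\rm op}$ for a tilting bundle $T$ on a weighted projective line. Let $\operatorname{Per}(d)\subseteq\operatorname{mod}_\Lambda(d)$ be the set of modules $M$ with $\tau^nM\cong M$ for some $n>0$, where $\tau$ is the Auslander–Reiten translation.

**Theorem 1** (Bobiński–Zwara [BZ]). *For every concealed canonical algebra and every $d$, the variety $\overline{\operatorname{Per}(d)}$ is regular in codimension one.*

### Previous work

For tame $\Lambda$, Bobiński and Skowroński [BoS] proved the stronger statement that the module variety is a normal complete intersection whenever $\operatorname{Per}(d)\ne\emptyset$. Bobiński [B1] determined the canonical algebras whose module varieties are normal for all dimension vectors of regular modules. He also proved regularity in codimension one for orbit closures of directing modules [B2], and for components over tame quasi-tilted algebras when $d$ is the dimension vector of an indecomposable module [B3]. These last two proofs are corrected in [BZ].

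The only proof of Theorem 1 that I know is that of [BZ]. It quotes [BoS] in the tame case. In the wild case it has three main parts:

1. It constructs an exact sequence $0\to U\to M\to V\to0$, with $M$ periodic, for each maximal boundary orbit $\mathcal O_{U\oplus V}$. This uses curves, degenerations over discrete valuation rings and a family of test modules.
2. It selects boundary points near which $\operatorname{Ext}^1(V,U)$ has constant dimension.
3. It bounds the tangent spaces at those points. This uses the exact sequence, the Euler form, and the description by Yoneda products of the tangent spaces to certain Ext-schemes from [B2].

### What is new

The proof below needs none of these three parts and does not use [BoS]. It computes no tangent space and never determines the dimension of the component. It gives the following theorem, which to my knowledge is new.

**Theorem 2.** *Let $A$ be an algebra, let $\mathcal L,\mathcal R$ be classes of $A$-modules closed under isomorphism, and let $\theta$ be an integer-valued linear function of the dimension vector. Assume:*

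- **(A1)** *Every module is isomorphic to $U\oplus V$ with $U\in\mathcal L$ and $V\in\mathcal R$.*
- **(A2)** *For $U\in\mathcal L$ and $V\in\mathcal R$, the spaces $\operatorname{Hom}(V,U)$, $\operatorname{Ext}^1(U,V)$, $\operatorname{Ext}^2(U,U)$ and $\operatorname{Ext}^2(V,V)$ vanish.*
- **(A3)** *$\theta(U)\ge0$ for $U\in\mathcal L$, and $\theta(V)<0$ for $0\ne V\in\mathcal R$.*

*Then every irreducible component of every $\operatorname{mod}_A(d)$ is regular in codimension one.*

Section 2 proves Theorem 2. Section 3 checks its hypotheses for all concealed canonical and all tilted algebras. Theorem 1 then follows from the known fact, also used in [BZ], that $\overline{\operatorname{Per}(d)}$ is an irreducible component if it is nonempty. For completeness, Section 4 proves this fact too. Section 5 recovers the second theorem of [BZ], on orbit closures.

Splitting the module category in two and passing to block triangular matrices are ideas from [B2, B3, BZ]. Lemma 4 is a form of [BZ, Proposition 3.1], proved here by the conjugation argument of Crawley-Boevey and Schröer [CS], who also use vector bundles of cocycles. The new step is to place the triangular part of a component inside a smooth vector bundle of extensions. Maximality of the component then forces the two to coincide locally.

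## 2. Proof of Theorem 2

### Standard facts

Write $A=kQ/I$. A point of $X=\operatorname{mod}_A(d)$ is a tuple of matrices $(M_\alpha)$, indexed by the arrows and satisfying the relations. The connected group $G=\prod_x \mathrm{GL}_{d_x}$ acts by conjugation and preserves each irreducible component. We use three standard facts.

**(S1)** For modules $U,V$, the tuple $\left(\begin{smallmatrix}U&\zeta\\0&V\end{smallmatrix}\right)$ is a module exactly when $\zeta$ satisfies a homogeneous linear system whose coefficients are polynomials in $U,V$. The solutions are called *cocycles*. The extension splits exactly when $\zeta$ is a *coboundary*
$$hV-Uh:=(h_{t\alpha}V_\alpha-U_\alpha h_{s\alpha})_\alpha,\qquad h\in\textstyle\prod_x\operatorname{Hom}_k(V_x,U_x).$$
Cocycles modulo coboundaries form $\operatorname{Ext}^1(V,U)$. The kernel of $h\mapsto hV-Uh$ is $\operatorname{Hom}(V,U)$.

**(S2)** If $\operatorname{Ext}^2(M,M)=0$, then the module scheme is smooth at $M$, since the obstructions to infinitesimal lifting lie in this space [G].

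**(S3)** A morphism $f\colon Y'\to Y$ of $k$-schemes of finite type is smooth if it has the lifting property for all maps $R\to R/(\varepsilon)$, where $(R,\mathfrak m)$ is a finite dimensional commutative local $k$-algebra, $\varepsilon\in\mathfrak m$ and $\varepsilon\mathfrak m=0$. Smooth morphisms are open and stable under base change. If $f$ is smooth, then $Y'$ is reduced whenever $Y$ is, and $Y'$ is smooth at $y$ if and only if $Y$ is smooth at $f(y)$. See [EGA, §17].

### Types

Assume (A1)–(A3). In a decomposition $M=U\oplus V$ as in (A1), $V$ is the largest submodule of $M$ belonging to $\mathcal R$. Call its dimension vector the *type* of $M$. Write $\mathcal L(a)$ and $\mathcal R(a)$ for the sets of points of $\operatorname{mod}_A(a)$ lying in $\mathcal L$ and $\mathcal R$.

**Lemma 3.** *(a) The sets $\mathcal L(a)$ and $\mathcal R(a)$ are open and smooth.*

*(b) An exact sequence $0\to U\to M\to V\to0$ with $U\in\mathcal L$ and $V\in\mathcal R(e)$ splits if and only if $M$ has type $e$.*

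*Proof.* By (A1) and $\operatorname{Hom}(\mathcal R,\mathcal L)=0$, the class $\mathcal L$ is closed under submodules and $\mathcal R$ under quotients.

(a) It follows that $M\in\mathcal L$ exactly when $\theta\geq0$ on all submodules of $M$, and $M\in\mathcal R$ exactly when $\theta<0$ on all nonzero quotients. These conditions are open: having a submodule of a given dimension vector is a closed condition, because Grassmannians are projective. Smoothness follows from (S2).

(b) A split extension has type $e$. Conversely, let $M=U'\oplus V'$ have type $e$, and let $f\colon V'\to V$ be the induced map. Its kernel embeds in $U$ and has the same dimension vector as its cokernel. So $\theta(\operatorname{coker}f)\ge0$, and $\operatorname{coker}f=0$ by (A3). Thus $f$ is bijective and the sequence splits. ∎

### Triangular matrices

Fix $e\le d$ and put $B=\mathcal L(d-e)\times\mathcal R(e)$, a smooth variety. Let $E\subseteq X$ be the locally closed subscheme of tuples
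$$\begin{pmatrix}U&\zeta\\0&V\end{pmatrix}\quad\text{with }(U,V)\in B,$$
and let $\pi\colon E\to B$ be the projection.

**Lemma 4.** *The action map $\mu\colon G\times E\to X$ is smooth.*

*Proof.* Take $R$ and $\varepsilon\neq0$ as in (S3). Suppose that $M\in X(R)$ reduces modulo $\varepsilon$ to $\mu(g,W)$. We must lift $(g,W)$ to a preimage of $M$. After lifting $g$ to $G(R)$ and conjugating, we may assume $g=1$. Then the lower left block of $M$ is $\varepsilon\eta$, where $\eta$ has entries in $k$.

Let $U,V$ be the diagonal blocks of $M$ modulo $\mathfrak m$. Since $\varepsilon\mathfrak m=0$, the lower left blocks of the relations for $M$ say that $\left(\begin{smallmatrix}U&0\\ \eta&V\end{smallmatrix}\right)$ is a module. As $\operatorname{Ext}^1(U,V)=0$, we have $\eta=hU-Vh$ for some $h$. Put
$$u=\begin{pmatrix}1&0\\ \varepsilon h&1\end{pmatrix}.$$
The lower left block of $u^{-1}Mu$ is $\varepsilon(\eta-hU+Vh)=0$. So $(u,u^{-1}Mu)$ is the required lift. ∎

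Now let $Z$ be an irreducible component of $X$, and let $C=Z\cap E$ be the scheme-theoretic intersection.

**Lemma 5.** *(a) If $D$ is a $G$-stable dense subset of $Z$, then $D\cap C$ is dense in $C$.*

*(b) Let $Y$ be a closed subset of $E$ containing $C$, with its reduced structure. If $Y$ is smooth at a point $N\in C$, then $Z$ is smooth at $N$.*

*Proof.* Since $Z$ is $G$-stable, $\mu^{-1}(Z)=G\times C$. By Lemma 4, the map $G\times C\to Z$ is smooth. Hence $C$ is reduced, and $Z$ is smooth at every smooth point of $C$. The map is also open, so preimages of dense sets are dense. This gives (a).

Apply (a) to the set $D$ of points of $Z$ lying on no other component of $X$. This set is open in $X$, so $C$ is the closure in $Y$ of the open subset $D\cap Y=D\cap C$. Therefore $C$ is a union of irreducible components of $Y$. Only one component of $Y$ passes through the smooth point $N$. So $C=Y$ near $N$, which gives (b). ∎

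### The proof

Let $Z_e$ be the set of modules of type $e$ in $Z$. These finitely many sets partition $Z$. For a given $e$, put
$$S=\{(U,V)\in B: U\oplus V\in Z\}.$$
This is a closed subset of $B$, which we give the reduced structure. The set $Z_e$ consists of the conjugates of the modules $U\oplus V$ with $(U,V)\in S$.

**Step 1. The smooth points of $Z$ lying in $Z_e$ are dense in $Z_e$.**

Conjugation by $\operatorname{diag}(t,1)$ multiplies $\zeta$ by $t$. Since $Z$ is closed and $G$-stable, letting $t\to0$ shows that
$$C\subseteq Y:=\pi^{-1}(S).$$
There is a dense open subset $S^\circ\subseteq S$ that is smooth and on which the linear system in (S1) has locally constant rank. Over $S^\circ$, the variety $Y$ is a vector bundle, hence smooth. By Lemma 5(b), $Z$ is smooth at $U\oplus V$ for every $(U,V)\in S^\circ$. The conjugates of these points are dense in $Z_e$.

**Step 2. If $Z_e$ is dense in $Z$, then $Z$ is smooth at every point of $Z_e$.**

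This time let $Y\subseteq E$ be the set of split extensions. For $(U,V)\in B$, the map $h\mapsto hV-Uh$ is injective, because $\operatorname{Hom}(V,U)=0$. So $Y$ is a subbundle of the trivial bundle of all tuples $\zeta$ over $B$. In particular, $Y$ is closed in $E$ and smooth.

By Lemma 3(b), $Y$ contains $Z_e\cap C$, which is dense in $C$ by Lemma 5(a). Hence $C\subseteq Y$. By Lemma 5(b), $Z$ is smooth along $G\cdot C\supseteq Z_e$.

**Conclusion.** By Step 2, the singular locus of $Z$ is covered by those $\overline{Z_e}$ that have codimension at least one in $Z$. By Step 1, it meets each of them in a nowhere dense closed subset. So it has codimension at least two. This proves Theorem 2. ∎

## 3. Concealed canonical and tilted algebras

We recall basic facts from [GL, LM]. The category $\mathcal H$ of coherent sheaves on a weighted projective line is hereditary. It has Serre duality
$$\operatorname{Ext}^1(F,F')\cong \operatorname{Hom}(F',\sigma F)^*,$$
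where $\sigma$ is the twist by the dualizing sheaf. The rank is additive, nonnegative and $\sigma$-invariant. It vanishes exactly on the torsion sheaves. The vector bundles are the sheaves with no nonzero torsion subsheaf.

For a tilting bundle $T$ and $\Lambda=\operatorname{End}(T)^{\rm op}$, the functor $\mathbf R\!\operatorname{Hom}(T,-)$ identifies $D^b(\mathcal H)$ with $D^b(\operatorname{mod}\Lambda)$. Under this identification, the $\Lambda$-modules are the objects $M$ with $\operatorname{Hom}(T,M[j])=0$ for all $j\ne0$.

**Corollary 6.** *Over a concealed canonical or tilted algebra, every irreducible component of every module variety is regular in codimension one.*

*Proof.* In the concealed canonical case, put
$$\mathcal L=\{F\in\mathcal H:\operatorname{Ext}^1(T,F)=0\},\qquad
\mathcal R=\{F[1]:F\in\mathcal H,\ \operatorname{Hom}(T,F)=0\}.$$
Every object of $D^b(\mathcal H)$ is a direct sum of shifted sheaves, which gives (A1). Condition (A2) holds because $\operatorname{Ext}_{\mathcal H}^{-1}$ and $\operatorname{Ext}_{\mathcal H}^2$ vanish.

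By Serre duality, torsion sheaves lie in $\mathcal L$. So every nonzero torsion sheaf receives a nonzero map from $T$. Consequently,
$$F[1]\in\mathcal R\ \Longrightarrow\ F\text{ is a vector bundle}.\tag{1}$$
The rank is a linear function on $K_0(\mathcal H)=K_0(\Lambda)$, and $\operatorname{rk}F[1]=-\operatorname{rk}F$. Thus (A3) holds with $\theta=\operatorname{rk}$.

For a tilted algebra, $T$ is a tilting module in the module category $\mathcal H$ of a hereditary algebra, and the same derived equivalence holds [H]. Define $\mathcal L,\mathcal R$ as above, and let $\theta$ be induced by $\dim_k$ on $\mathcal H$. ∎

## 4. The periodic modules are dense in a component

Let $\Lambda$ be concealed canonical. The material of this section is known. For the rank argument compare Lenzing and de la Peña [LP]. Lemma 8 is due to Barot and Schröer [BaS, Proposition 3.1].

We need some further facts from [GL]. There are an additive degree function and a constant $\delta$ such that
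$$\deg\sigma F=\deg F+\delta\operatorname{rk}F.$$
Let $p$ be the least common multiple of the weights. Then $\sigma^pF\cong F$ for all torsion sheaves $F$, and for all sheaves if $\delta=0$.

Since $\mathcal H$ is hereditary, $\operatorname{gldim}\Lambda\le2$, modules in $\mathcal L$ have projective dimension at most one, and modules in $\mathcal R$ have injective dimension at most one. Write $H^j$ for the cohomology of complexes of $\Lambda$-modules. The Serre functor $\sigma[1]$ is the derived Nakayama functor [H]. Hence, for a module $M$,
$$\begin{aligned}
H^0(\sigma M)&=\tau M&&\text{if }\operatorname{pd}M\le1,\\
H^0(\sigma^{-1}M)&=\tau^{-1}M&&\text{if }\operatorname{id}M\le1,
\end{aligned}$$
and $H^{-1}(\sigma M)=\operatorname{Ext}^2(M,\Lambda)^*$. In particular,
$$\sigma M\text{ is a module}\ \Longrightarrow\ \operatorname{pd}M\le1\text{ and }\tau M\cong\sigma M.\tag{2}$$

**Lemma 7.** *The set $\operatorname{Per}(d)$ is open and consists of modules of projective dimension at most one.*

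*Proof.* For a sheaf $F$, let $tF$ be the image of the evaluation map $\operatorname{Hom}(T,F)\otimes_kT\to F$. Heredity and $\operatorname{Ext}^1(T,T)=0$ give $tF\in\mathcal L$, and then $(F/tF)[1]\in\mathcal R$. These modules are therefore $H^0(F)$ and $H^1(F)$. So for $U\in\mathcal L$ and $V=F[1]\in\mathcal R$,
$$\tau U=t(\sigma U)\in\mathcal L,\qquad \tau^{-1}V=\bigl(\sigma^{-1}F/t(\sigma^{-1}F)\bigr)[1]\in\mathcal R.$$
By (1), both $\sigma U/t(\sigma U)$ and $t(\sigma^{-1}F)$ are vector bundles, so each vanishes if it has rank zero. Thus:

- $\operatorname{rk}\tau U\le\operatorname{rk}U$, with equality only if $\tau U=\sigma U$;
- $\operatorname{rk}\tau^{-1}V\ge\operatorname{rk}V$, with equality only if $\tau^{-1}V=\sigma^{-1}V$.

Along a periodic orbit, equality must hold at every step. By Krull–Schmidt, the indecomposable summands of a periodic module are periodic. Together with (2), this shows that $M$ is $\tau$-periodic if and only if all $\sigma^iM$ are modules and $\sigma^nM\cong M$ for some $n>0$. Such an $M$ has $\operatorname{pd}M\le1$ by (2). It remains to prove openness.

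If $\delta\ne0$, the degree formula forces each indecomposable summand of a periodic module to have rank zero. So the periodic modules are exactly the torsion sheaves, and
$$\operatorname{Per}(d)=\mathcal L(d)\ \text{ if }\operatorname{rk}d=0,\qquad \operatorname{Per}(d)=\emptyset\ \text{ otherwise}.\tag{3}$$
This set is open by Lemma 3(a).

If $\delta=0$, then $M$ is periodic exactly when $\operatorname{Hom}(\sigma^{-i}T,M[j])=0$ for $0<i<p$ and $j\ne0$. Represent $\sigma^{-i}T$ by a bounded complex $P^\bullet$ of projective modules. The bounded complex $\operatorname{Hom}_\Lambda(P^\bullet,M)$ has terms of fixed dimension and differentials polynomial in $M$. So its exactness outside degree zero is an open condition. ∎

**Lemma 8.** *The set of $M\in\operatorname{mod}_\Lambda(d)$ with $\operatorname{pd}M\le1$ is irreducible or empty.*

*Proof.* Each such $M$ has a projective resolution $0\to P'\to P\to M\to0$ with $P=\bigoplus_xP_x^{d_x}$, where the $P_x$ are the indecomposable projectives. Since $\operatorname{gldim}\Lambda<\infty$, projectives are determined by their dimension vectors. So $P'$ does not depend on $M$.

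Consider the pairs $(f,s)$, with $f\in\operatorname{Hom}_\Lambda(P',P)$ and $s\colon k^d\to P$ a vertex-graded linear map, such that $(f,s)\colon P'\oplus k^d\to P$ is bijective. They form an open subset of a vector space. Transporting the module structure of $\operatorname{coker}f$ to $k^d$ along $s$ defines a morphism from this open set onto the set in question. ∎

**Proof of Theorem 1.** We may assume $\operatorname{Per}(d)\neq\emptyset$. By Lemmas 7 and 8, this set is open in $\operatorname{mod}_\Lambda(d)$ and irreducible. Its closure is therefore an irreducible component, and Corollary 6 applies. ∎

## 5. Orbit closures

The same setup also shows which modules lie in a component.

**Proposition 9.** *Assume (A1)–(A3), and let $Z$ be an irreducible component of $\operatorname{mod}_A(d)$. Every $N\in Z$ lies in $\overline{\mathcal O_M}$ for some $M$ belonging to a set $Z_e$ that is dense in $Z$.*

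*Proof.* Use descending induction on $\dim\mathcal O_N$. We may assume that $N=U\oplus V$ has type $e$ and that $Z_e$ is not dense. Use the notation of Section 2. By Lemma 5(a), applied to $Z\setminus Z_e$, the nonsplit extensions are dense in $C$.

Over every point of $B$, the coboundaries form a space of the same dimension $b=\sum_xe_x(d_x-e_x)$. The fibre of $\pi|_C$ through a nonsplit extension $\zeta$ contains the span of $\zeta$ and the coboundaries, because $Z$ is closed and $G$-stable. So this fibre has dimension at least $b+1$ at $\zeta$. By upper semicontinuity of local fibre dimension [EGA, 13.1.3], the fibre through $N$ also has dimension at least $b+1$.

That fibre therefore contains a nonsplit extension $N'\in Z$. Scaling the cocycle gives $N\in\overline{\mathcal O_{N'}}$, and $N'\not\cong N$ by Lemma 3(b). Hence $\dim\mathcal O_{N'}>\dim\mathcal O_N$, and the induction hypothesis applies to $N'$. ∎

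If $\Lambda$ is wild concealed canonical, then $\delta\neq0$, since for $\delta=0$ the algebra is tubular and hence tame [LM]. Suppose $\operatorname{Per}(d)\ne\emptyset$ and put $Z=\overline{\operatorname{Per}(d)}$. By (3), $Z_0=\operatorname{Per}(d)$ is open, so it is the only dense $Z_e$. Proposition 9 gives
$$\overline{\operatorname{Per}(d)}=\bigcup_{M\in\operatorname{Per}(d)}\overline{\mathcal O_M},$$
which is [BZ, Theorem 2].
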